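\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\IR{\mathbb{R}}
\def\IC{\mathbb{C}}
\def\IN{\mathbb{N}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\dd{\mathfrak{d}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
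\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A converse to the diamagnetic inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quadratic forms that are dominated by a given regular
Dirichlet form. After a measurable change of gauge, each of them is a magnetic
Schr\"odinger form with a measure as potential. As a consequence, on a
Riemannian manifold of dimension at least two, the self-adjoint semigroups
obeying the diamagnetic inequality are exactly the strong limits of heat
semigroups of smooth magnetic Laplacians.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Schr\"odinger operator $H=(d+iA)^*(d+iA)+V$ with vector potential $A$ and
electric potential $V\geq 0$ satisfies the diamagnetic inequality
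\[
\abs{e^{-tH}u}\leq e^{t\Delta}\abs{u}.
\]
One says that $(e^{-tH})$ is dominated by the heat semigroup. This article asks
which other self-adjoint operators have this property. It turns out that there
are none, provided that $A$, $V$ and the gauge may be sufficiently singular.

The inequality grew out of the work of Kato \cite{Kat}. Simon \cite{Sim1} proved
it for $A\in L^2_\loc$ and $V\in L^1_\loc$, and Hess, Schrader, Uhlenbrock
\cite{HSU2} treated connection Laplacians on compact manifolds. Domination in
general was characterized through the generators in \cite{HSU1,Sim2}. It was
characterized through the forms by Ouhabaz \cite{Ouh}, by Manavi, Vogt, Voigt
\cite{MVV} for vector-valued functions, and by Lenz, Schmidt, Wirth \cite{LSW}
for ordered Hilbert spaces. These theorems test a given form, but they do not
say what the forms passing the test look like. The examples in \cite{LSW} come
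from potentials, connections on manifolds and connections on graphs, and one
would like to know how far this list is from being complete.

Explicit descriptions have been found in situations without magnetic fields.
Arendt and Warma \cite{AW} identified the semigroups between the Dirichlet and
the Neumann heat semigroup as those with Robin boundary conditions. Their
locality assumption was removed by Akhlil \cite{Akh}, and the result was carried
over to regular Dirichlet forms in \cite{KLSSW}. Li and Ying \cite{LY} described
dominated Dirichlet forms by killing transformations. Arora, Chill, Djida
\cite{ACD} treated real semigroups on scalar functions under a regularity
assumption on the dominated form. In these works one form is obtained from the
other by adding an integral with respect to a measure. For magnetic forms this
is impossible, and the two domains need not even have a common nonzero element.

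Our main result (Theorem \ref{main}) solves the problem in general. Let $\b$ be
any regular Dirichlet form, written according to Beurling and Deny as
\[
\b(f)=\int\abs{\partial f}^2\,d\nu+\frac12\iint\abs{f(x)-f(y)}^2\,dJ+\int\abs{f}^2\,d\kappa .
\]
We show that a closed form on sections of a measurable field of Hilbert spaces
is dominated by $\b$ if and only if, in a suitable measurable orthonormal frame,
it is the closure of
\begin{multline*}
\int\abs{\partial u+iAu}^2\,d\nu
+\frac12\iint\Big(\abs{u(x)}^2+\abs{u(y)}^2-2\Re\big(u(x)\,\big|\,\Phi(x,y)u(y)\big)\Big)\,dJ\\
+\int\abs{u}^2\,d\kappa+\int(u|Vu)\,d\mu
\end{multline*}
on an explicit space of test sections. Here $A$ is a Hermitian matrix of
one-forms, the $\Phi(x,y)$ are contractions, and $V\mu$ is a positive
semidefinite matrix of measures not charging polar sets. No regularity of the
dominated form is assumed, and the fibers may have infinite dimension. For
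separable spaces and complex fibers this covers the whole setting in which the
main theorem of \cite{LSW} is an equivalence (Proposition \ref{abstract}).

On manifolds the result has consequences that can be stated without potential
theory. In dimension at least two, a self-adjoint semigroup satisfies the
diamagnetic inequality if and only if it is a strong limit of the heat
semigroups of operators $(d+iA_l)^*(d+iA_l)$ with smooth, compactly supported
$A_l$ (Theorem \ref{closure}). Thus the diamagnetic inequality is the only
constraint on limits of magnetic Laplacians. This is a magnetic counterpart of
the closure theorems of Dal Maso and Mosco \cite{DM} for Dirichlet problems and
of Camar-Eddine and Seppecher \cite{CES} for conductivities.

The chief difficulty is that a dominated form comes without a bundle. Its
sections are defined only almost everywhere, while the energy and the potential
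may live on null sets. We construct a frame out of the form domain by a Baire
category argument. It rests on the fact that generic level sets of a
complex-valued function in a Dirichlet space are polar. In this frame we
construct energy measures, following the usual proof of the Beurling--Deny
formula \cite{FOT} and the module construction of Cipriani and Sauvageot
\cite{CS}. An orthogonal projection then separates the connection from the
potential. This last step is modeled on the Weitzenb\"ock decomposition of
generalized Laplacians \cite[Section 2.1]{BGV}. Related ideas appear for
one-forms on RCD spaces \cite{Gig,DGP}. Magnetic operators with a given vector
potential on fractals are studied in \cite{HT}, and for probabilistic work on
multiplicative operator functionals and parallel transport see \cite{Pin,Mis}.

\smallskip

Section \ref{background} contains the background and a calculus for dominated
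forms. In Section \ref{gauge} we construct the frame (Proposition
\ref{global_gauge}). The characterization is proved in Section
\ref{characterization}. Section \ref{applications} applies it to ordered Hilbert
spaces, to manifolds and to compactness modulo gauge transformations.

\section{Background on Dirichlet forms and domination}\label{background}

This section fixes notation and collects the tools used later. Unless stated
otherwise, Hilbert spaces are complex and separable, and inner products are
linear in the second argument.

\subsection{Regular Dirichlet forms}

By a closed form $\a$ we mean a nonnegative closed quadratic form, not
necessarily densely defined. We put $\a=\infty$ outside $D(\a)$ and
$\norm{u}_\a^2=\a(u)+\norm u^2$. The semigroup $(P_t)_{t>0}$ and the resolvent
$R_\a=\int_0^\infty e^{-t}P_t\,dt$ are the usual ones on $\overline{D(\a)}$,
extended by zero. Then $\a_t(u)=t^{-1}\langle u,u-P_tu\rangle$ increases to
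$\a(u)$ as $t\downarrow0$. We often use the following fact: if $u_n\to u$ and
$\sup_n\a(u_n)<\infty$, then $u_n\to u$ weakly in $D(\a)$ and
$\a(u)\leq\liminf_n\a(u_n)$.

Throughout, $X$ is a locally compact separable metric space, $m$ is a Radon
measure of full support, and $\b$ is a regular Dirichlet form on $L^2(X,m)$ with
semigroup $(Q_t)$. Let
\[
\B=D(\b)\cap L^\infty(X,m),\qquad \C=D(\b)\cap C_c(X).
\]
These algebras are stable under Lipschitz maps fixing $0$. Elements of $D(\b)$
are always represented by quasi-continuous Borel functions. Recall the following
from \cite[Chapter 2]{FOT}.
\begin{itemize}
\item An inequality between quasi-continuous functions that holds almost
everywhere (a.e.) holds quasi-everywhere (q.e.).
\item A convergent sequence in $D(\b)$ has a subsequence converging q.e. Each
$f\in\B$ is the limit, in $D(\b)$ and q.e., of a uniformly bounded sequence in $\C$.
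\item For $f\in D(\b)$ we have $\capa\{\abs f\geq1\}\leq\norm f_\b^2$. Outside an
open set of arbitrarily small capacity, $f$ is continuous and vanishes at infinity.
\end{itemize}
We call a $\sigma$-finite Borel measure \emph{admissible} if it charges no polar
set. The Beurling--Deny formula \cite[Sections 3.2 and 4.5]{FOT} reads
\begin{equation}\label{BD}
\b(f)=\int\abs{\partial f}^2\,d\nu+\frac12\iint\abs{f(x)-f(y)}^2\,dJ+\int\abs f^2\,d\kappa,
\qquad f\in D(\b).
\end{equation}
Here $\nu$ and $\kappa$ are admissible. The measure $J$ is a symmetric Radon
measure on the complement of the diagonal in $X\times X$, and $J(N\times X)=0$
for polar $N$. The operator $\partial$ maps $D(\b)$ into the direct integral
over $\nu$ of a field $(T_x^*)$ of complexified real Hilbert spaces and commutes
with conjugation. The measures $\Gamma(f,g)=(\partial f|\partial g)\nu$ are the
energy measures of the strongly local part, and countably many $\partial f$ with
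real $f\in\B$ are total in $\nu$-a.e.\ $T_x^*$. See \cite[Section 2]{HRT} for
this construction. The operator $\partial$ obeys the product and chain rules
(with $\partial1=0$). It is local in the sense that $\partial f=0$ $\nu$-a.e.\ on
every level set $\{f=c\}$, see \cite[Theorem 4.3.8]{CF}.

By \cite[Lemma 1.4.1]{FOT} there are symmetric measures $\sigma_t$ on $X\times X$
with $\langle f,Q_tg\rangle=\iint\overline{f(x)}g(y)\,d\sigma_t$. With
$\kappa_t=t^{-1}(1-Q_t1)m$ we have
\begin{equation}\label{bt}
\b_t(f)=\frac1{2t}\iint\abs{f(x)-f(y)}^2\,d\sigma_t+\int\abs f^2\,d\kappa_t .
\end{equation}

\subsection{Dominated forms}

Let $\H=\int_X^\oplus H_x\,dm(x)$ be a direct integral of Hilbert spaces. We write
$\abs u$ and $(u|v)$ for the pointwise norm and inner product of sections.

\begin{definition}[Domination]
A closed form $\a$ on $\H$ with semigroup $(P_t)$ is dominated by $\b$ if
$\abs{P_tu}\leq Q_t\abs u$ for all $u\in\H$ and $t>0$.
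\end{definition}

For densely defined forms this is equivalent to domination of forms in the sense
of \cite{LSW}, by Theorem 3.5 there.

A \emph{contraction kernel} is a measurable family of contractions
$\Phi(x,y)\colon H_y\to H_x$ with $\Phi(y,x)=\Phi(x,y)^*$. For sections $u,v$ we
define a function on $X\times X$ by
\[
q_\Phi(u,v)=(u|v)(x)+(u|v)(y)-\big(u(x)\,\big|\,\Phi(x,y)v(y)\big)-\big(u(y)\,\big|\,\Phi(y,x)v(x)\big),
\]
and we put $q_\Phi(u)=q_\Phi(u,u)$. The vectors
\[
u'=(u(x),0),\qquad u''=\big(\Phi u(y),(1-\Phi^*\Phi)^{1/2}u(y)\big),\qquad \Phi=\Phi(x,y),
\]
are images of $u(x)$ and $u(y)$ under linear isometries into $H_x\oplus H_y$, and
\begin{equation}\label{dilation}
q_\Phi(u,v)=(u'-u''|v'-v'').
\end{equation}
In particular, for bounded sections,
\begin{equation}\label{inner}
\abs{(u|v)(x)-(u|v)(y)}\leq\norm u_\infty q_\Phi(v)^{1/2}+\norm v_\infty q_\Phi(u)^{1/2}.
\end{equation}

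\begin{lemma}\label{kernel}
Let $\sigma$ be a measure on $X\times X$. Let $\mathcal V$ be a vector space of
measurable sections containing a sequence whose values are total in every $H_x$.
Suppose that $\Psi$ is a sesquilinear map from $\mathcal V\times\mathcal V$ to
the $\sigma$-classes of measurable functions, and that
$\abs{\Psi(u,v)}\leq\abs{u(x)}\abs{v(y)}$. Then there is a $\sigma$-a.e.\ unique
measurable family of contractions $\Phi(x,y)$ with
$\Psi(u,v)=(u(x)|\Phi(x,y)v(y))$.
\end{lemma}
\begin{proof}
Let $\mathcal V_0$ be the $\mathbb Q[i]$-span of the sequence. Outside a single
null set, sesquilinearity and the bound hold pointwise on $\mathcal V_0$, and
this defines $\Phi(x,y)$. For $u,v\in\mathcal V$ we have, a.e.\ and for all
$u_0,v_0\in\mathcal V_0$,
\[
\abs{\Psi(u,v)-\Psi(u_0,v_0)}\leq\abs{u(x)-u_0(x)}\abs{v(y)}+\abs{u_0(x)}\abs{v(y)-v_0(y)}.
\]
At each point let $u_0(x)\to u(x)$ and $v_0(y)\to v(y)$.
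\end{proof}

For a dominated form $\a$ we write $\A$ for the space of bounded sections in
$D(\a)$. By $\pi_c$ we denote the fiberwise nearest point projection onto the
ball of radius $c$.

\begin{lemma}[Calculus for dominated forms]\label{calculus}
Let $\a$ be dominated by $\b$. There are contraction kernels $\Phi_t$ with
$\langle u,P_tv\rangle=\iint(u(x)|\Phi_t(x,y)v(y))\,d\sigma_t$. Moreover:
\begin{itemize}
\item[(a)] $\b(\abs u)\leq\a(u)$ for all $u\in\H$.
\item[(b)] $\a(\pi_cu)\leq\a(u)$ and $\a(u-\pi_cu)\leq\a(u)$. In particular, $\A$ is a core.
\item[(c)] If $u,v\in\A$ and $f\in\B$, then $(u|v)\in\B$, $fu\in\A$ and
$\norm{fu}_\a\leq\norm f_\infty\norm u_\a+\norm u_\infty\norm f_\b$.
\end{itemize}
\end{lemma}
\begin{proof}
Domination gives
$\abs{\langle1_Eu,P_t1_Fv\rangle}\leq\iint_{E\times F}\abs{u(x)}\abs{v(y)}\,d\sigma_t$.
Hence $1_{E\times F}\mapsto\langle1_Eu,P_t1_Fv\rangle$ extends to a functional of
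norm at most one on $L^1$ of the measure $\abs{u(x)}\abs{v(y)}\sigma_t$. So it
has a density $\Psi(u,v)$ with respect to $\sigma_t$, and Lemma \ref{kernel}
yields $\Phi_t$. The symmetry of $\Phi_t$ follows from that of $P_t$. Therefore
\[
\a_t(u)=\frac1{2t}\iint q_{\Phi_t}(u)\,d\sigma_t+\int\abs u^2\,d\kappa_t .
\]
Compare this with \eqref{bt}, use \eqref{dilation} and let $t\downarrow0$. Parts
(a) and (b) follow because $\abs\cdot$, $\pi_c$ and $1-\pi_c$ are $1$-Lipschitz
on every Hilbert space and compatible with linear isometries. Part (c) follows
from \eqref{inner} and
$\abs{f(x)u'-f(y)u''}\leq\norm f_\infty\abs{u'-u''}+\norm u_\infty\abs{f(x)-f(y)}$.
\end{proof}

\section{The construction of a global gauge}\label{gauge}

In this section we find a frame in which a dominated form has a core of sections
with components in $\B$. The model is a smooth complex vector bundle, whose
generic sections are linearly independent outside a set of codimension two. In
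our situation the rank can also drop on null sets that are not polar, and the
next definition keeps track of this. We write $(e_j)$ for the standard basis of
$\ell^2$.

\begin{definition}[Flag, test section, gauge]
A flag is a sequence $\theta=(\theta_j)_{j\geq1}$ in $\B$ with
$\theta_1\geq\theta_2\geq\dots\geq0$. It has rank at most $k$ if
$\theta_{k+1}=0$. We put
\begin{align*}
U_j&=\{\theta_j>0\},\qquad F_x=\{\xi\in\ell^2\mid \xi_j=0\text{ if }x\notin U_j\},
\qquad \H_\theta=\int_X^\oplus F_x\,dm(x),\\
\B_j&=\{f\in\B\mid f=0\text{ q.e.\ on }\{\theta_j\leq\epsilon\}\text{ for some }\epsilon>0\}.
\end{align*}
The space $\D_\theta\subset\H_\theta$ of test sections consists of the finite sums
$\sum_ju_je_j$ with $u_j\in\B_j$. A gauge is a measurable family of linear
isometries $G(x)\colon F_x\to H_x$, defined a.e.
\end{definition}

The functions $\chi_{j,n}=(n\theta_j-1)_+\wedge1$ belong to $\B_j$ and equal $1$
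on $\{\theta_j\geq2/n\}$. Each $f\in\B_j$ vanishes q.e.\ outside this set when
$n$ is large.

\begin{proposition}[Existence of a global gauge]\label{global_gauge}
Let $\a$ be dominated by $\b$. Then there are a flag $\theta$ and a gauge $G$ such
that $G\D_\theta$ is a core for $\a$.
\end{proposition}

We prepare the proof with two lemmas. The first one transfers to Dirichlet
spaces the fact that points in the plane have capacity zero.

\begin{lemma}\label{level}
For $h\in D(\b)$ and $\eta>0$ there are $\delta>0$ and $z\in\IC$ with $\abs z<\eta$
and $\capa\{\abs{h-z}\leq\delta\}<\eta$.
\end{lemma}
\begin{proof}
Let $s=\eta/2$. There is a real $\psi\in C_c^\infty(\IC)$, supported in the disc of
radius $s$ and equal to $1$ on a disc of some radius $\delta>0$ about $0$, with
$\norm{\nabla\psi}_2^2\norm h_\b^2<3\pi s^2\eta$. For $\abs z>s$ the function
$\psi(h-z)$ belongs to $D(\b)$. For $a,b\in\IC$ we have
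\[
\int_\IC\abs{\psi(a-z)-\psi(b-z)}^2\,dz\leq\norm{\nabla\psi}_2^2\abs{a-b}^2 .
\]
Taking $b=0$ gives $\int_{\abs z>s}\psi(a-z)^2\,dz\leq\norm{\nabla\psi}_2^2\abs a^2$.
By \eqref{bt} and monotone convergence,
\[
\int_{\abs z>s}\norm{\psi(h-z)}_\b^2\,dz\leq\norm{\nabla\psi}_2^2\norm h_\b^2<3\pi s^2\eta .
\]
So $\norm{\psi(h-z)}_\b^2<\eta$ for some $z$ with $s<\abs z<2s$. Since
$\psi(h-z)=1$ on $\{\abs{h-z}\leq\delta\}$, the claim follows.
\end{proof}

\begin{lemma}\label{cutoff}
Let $\a$ be dominated by $\b$ and let $\theta$ be a flag. If $u\in\A$ and
$\abs u=0$ q.e.\ outside $U_j$, then $u$ lies in the closure of $\B_ju$ in $D(\a)$.
\end{lemma}
\begin{proof}
It suffices to consider the weak closure. Let
$f_\delta=(1-\delta/\abs u)_+\in\B$. By Lemma \ref{calculus}(b),
$f_\delta u=u-\pi_\delta u$ tends weakly to $u$ as $\delta\to0$. Fix $\delta$.
Choose an open set $O$ of small capacity such that, on $X\setminus O$, the
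functions $\abs u$ and $\theta_j$ are continuous and vanish at infinity, and
$\theta_j>0$ wherever $\abs u>0$. Then $\theta_j$ has a positive lower bound on
the compact set $\{\abs u\geq\delta\}\setminus O$. Let $\phi$ be the equilibrium
potential of $O$, so that $0\leq\phi\leq1$, $\phi=1$ q.e.\ on $O$ and
$\norm\phi_\b^2=\capa O$. Then $(1-\phi)f_\delta\in\B_j$. By Lemma
\ref{calculus}(c), $(1-\phi)f_\delta u\to f_\delta u$ weakly as $\capa O\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global_gauge}]
For $w_1,\dots,w_j\in\A$ let $\Gr(w_1,\dots,w_j)=\det((w_a|w_b))_{a,b\leq j}$. This
is a nonnegative function in $\B$. Choose a sequence $(v_n)$ in $\A$ that is dense
in $D(\a)$ and takes each of its values infinitely often.

\emph{Step 1: Generic sections.} We construct $w_1,w_2,\ldots\in\A$ with
$\abs{w_j}\leq1$, total in $D(\a)$, such that $\theta_j=\Gr(w_1,\dots,w_j)$
satisfies
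\begin{equation}\label{generic}
\Gr(w_1,\dots,w_{j-1},u)=0\quad\text{q.e.\ on }\{\theta_j=0\},\qquad\text{for all }u\in\A .
\end{equation}
Suppose that $w_1,\dots,w_{j-1}$ have been chosen. For $n\in\IN$ put
\[
g_n=\Gr(w_1,\dots,w_{j-1},v_n),\qquad
L_n(w)=(w_1\wedge\dots\wedge w_{j-1}\wedge v_n\,|\,w_1\wedge\dots\wedge w_{j-1}\wedge w).
\]
The map $L_n\colon\A\to\B$ is linear, $L_n(v_n)=g_n$, and
\begin{equation}\label{CS}
\abs{L_n(w)}^2\leq g_n\Gr(w_1,\dots,w_{j-1},w)\leq g_n\abs w^2 .
\end{equation}
The norm $\norm\cdot_\a+\norm\cdot_\infty$ makes $\A$ a Banach space. For
$n,p\in\IN$ let
\[
O_{n,p}=\big\{w\in\A\bigm|\capa\{g_n>1/p,\ \abs{L_n(w)}\leq\delta\}<1/p\text{ for some }\delta>0\big\}.
\]
This set is open by \eqref{CS}. To see that it is dense, let $w\in\A$ and
$h=L_n(w)/(g_n\vee p^{-1})\in\B$. On $\{g_n>1/p\}$ we have
$L_n(w-zv_n)=g_n(h-z)$. By Lemma \ref{level}, $w-zv_n\in O_{n,p}$ for some
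arbitrarily small $z$.

By Baire's theorem there is $w\in\bigcap_{n,p}O_{n,p}$ with
$\norm{w-v_j}_\a<1/j$. Let $w_j$ be a positive multiple of $w$ with
$\abs{w_j}\leq1$. The sets $\{g_n>1/p,\ L_n(w)=0\}$ increase with $p$ and have
capacity less than $1/p$, so they are polar. By \eqref{CS}, this proves
\eqref{generic} for $u=v_n$. For general $u\in\A$ we have
\[
\Gr(w_1,\dots,w_{j-1},u)^{1/2}\leq g_n^{1/2}+\abs{u-v_n}
\]
a.e.\ and hence q.e. By Lemma \ref{calculus}(a), $\abs{u-v_n}\to0$ q.e.\ along a
subsequence, and \eqref{generic} follows. Totality of $(w_j)$ is clear from the
choice of $(v_n)$.

\emph{Step 2: The frame.} Since $\abs{w_j}\leq1$, the $\theta_j$ form a flag. Put
$\theta_0=1$. On $U_j$ let $s_j$ be the $j$-th vector obtained from
$w_1,\dots,w_j$ by the Gram--Schmidt process, and let $s_j=0$ elsewhere. Define
$G(x)e_j=s_j(x)$ for $x\in U_j$. On $U_j$ we have
\[
s_j=(\theta_{j-1}\theta_j)^{-1/2}\sum_{a\leq j}c_{aj}w_a ,
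\]
where the $c_{aj}\in\B+\IC$ are cofactors of the Gram matrix. If $f\in\B_j$ and
$\epsilon$ is small, then
$f(\theta_{j-1}\theta_j)^{-1/2}=f(\theta_{j-1}\vee\epsilon)^{-1/2}(\theta_j\vee\epsilon)^{-1/2}\in\B$.
Hence $fs_j\in\A$, that is, $G\D_\theta\subset\A$.

We need two consequences of \eqref{generic}. First, $w_l(x)$ lies in the span of
$s_1(x),\dots,s_l(x)$ for a.e.\ $x$. This is clear on $U_l$. Otherwise apply
\eqref{generic} to $u=w_l$ and the least $j$ with $\theta_j(x)=0$. Second, if
$u\in\A$ is a.e.\ orthogonal to $w_1,\dots,w_{j-1}$, then $\abs u=0$ q.e.\ outside
$U_j$. Indeed, for $a\leq j$ we have
$\Gr(w_1,\dots,w_{a-1},u)=\theta_{a-1}\abs u^2$, so $\abs u=0$ q.e.\ on
$\{\theta_{a-1}>0,\ \theta_a=0\}$.

\emph{Step 3: Density.} Fix $l$. Let $\A_j$ be the space of $u\in\A$ with $u(x)$
in the span of $s_j(x),\dots,s_l(x)$ a.e., so that $\A_{l+1}=\{0\}$. We show by
downward induction that $\A_j$ lies in the closure of $G\D_\theta$. Let $u\in\A_j$.
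By Step 2 and Lemma \ref{cutoff}, it suffices to treat $fu$ with $f\in\B_j$. For
large $n$ we have $(s_j|fu)=f\cdot(\chi_{j,n}s_j|u)\in\B_j$. Thus
\[
(s_j|fu)s_j\in G\D_\theta\qquad\text{and}\qquad fu-(s_j|fu)s_j\in\A_{j+1},
\]
which completes the induction. As $w_l\in\A_1$ and the $w_l$ are total,
$G\D_\theta$ is a core.
\end{proof}

\section{Characterizing dominated forms as magnetic forms}\label{characterization}

We can now introduce magnetic forms over $\b$ and prove that they exhaust the
dominated forms. For a flag $\theta$ let
$\Omega=\int_X^\oplus T_x^*\otimes F_x\,d\nu(x)$. By locality, the componentwise
derivative $\partial u$ of a test section belongs to $\Omega$.

\begin{definition}[Magnetic form]\label{magnetic}
Let $\theta$ be a flag. Magnetic data consist of
\begin{itemize}
\item[(M1)] a matrix $A=(A_{ab})$ of measurable sections of $(T_x^*)$ with
$A_{ba}=\overline{A_{ab}}$ and $A_{ab}=0$ outside $U_a\cap U_b$,
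\item[(M2)] a contraction kernel $\Phi(x,y)\colon F_y\to F_x$,
\item[(M3)] an admissible measure $\mu$ and a pointwise positive semidefinite
matrix $V=(V_{ab})$ of Borel functions,
\end{itemize}
such that, for all $b\in\IN$ and all sets $E=\{\theta_b>\epsilon\}$ with $\epsilon>0$,
\begin{equation}\label{integrability}
\int_E\sum_a\abs{A_{ab}}^2\,d\nu+\iint_{E\times E}(1-\Re\Phi_{bb})\,dJ+\int_EV_{bb}\,d\mu<\infty .
\end{equation}
The associated magnetic form is defined for $u\in\D_\theta$ by
\begin{equation}\label{a0}
\a_0(u)=\int\abs{\partial u+iAu}^2\,d\nu+\frac12\iint q_\Phi(u)\,dJ
+\int\abs u^2\,d\kappa+\int(u|Vu)\,d\mu .
\end{equation}
\end{definition}

Condition \eqref{integrability} replaces $A\in L^2_\loc$ and $V\in L^1_\loc$. It
says precisely that \eqref{a0} is finite on $\D_\theta$. To see this, insert
$u=fe_b$ with real $f\in\B_b$ and note that
$q_\Phi(fe_b)=(f(x)-f(y))^2+2f(x)f(y)(1-\Re\Phi_{bb})$.

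\begin{theorem}[Characterization of dominated forms]\label{main}
Let $\b$ be a regular Dirichlet form on $L^2(X,m)$ and let $\a$ be a closed form on
$\H=\int_X^\oplus H_x\,dm(x)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\a$ is dominated by $\b$.
\item[(ii)] There are a flag $\theta$, a gauge $G$ and a magnetic form $\a_0$ such
that $G\D_\theta$ is a core for $\a$ and $\a(Gu)=\a_0(u)$ for all $u\in\D_\theta$.
\end{itemize}
If $\dim H_x\leq k$ a.e., the flag has rank at most $k$. If $\a$ is densely defined,
$G(x)$ is unitary a.e. Furthermore, every magnetic form whose flag has finite
rank is closable. So in finite rank all magnetic data occur.
\end{theorem}

The proof consists of Proposition \ref{global_gauge} and the next two propositions.

\begin{proposition}[Representation in a given gauge]\label{representation}
Let $\theta$ be a flag and let $\a$ be a closed form on $\H_\theta$ that is dominated
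by $\b$. If $\D_\theta\subset D(\a)$, then the restriction of $\a$ to $\D_\theta$ is
a magnetic form.
\end{proposition}
\begin{proof}
Throughout the proof, $h$ stands for $(u|v)$.

\emph{Step 1: Energy measures.} For $u,v\in\A$ let
$\rho_t(u,v)=\frac1{2t}q_{\Phi_t}(u,v)\sigma_t$. The measure
$\rho_t(u)=\rho_t(u,u)$ is positive and symmetric, with mass at most $\a(u)$. For
real $f,g\in\B$, expanding $q_{\Phi_t}$ gives
\[
2\iint f\otimes g\,d\rho_t(u,v)=\a_t(fu,gv)+\a_t(gu,fv)-\b_t(f,gh)-\b_t(g,fh).
\]
By Lemma \ref{calculus}(c) the right side converges as $t\downarrow0$. Since
$\C\otimes\C$ is dense in $C_0(X\times X)$, the measures $\rho_t(u,v)$ converge
vaguely to a finite measure $\rho(u,v)$, and for real $f,g\in\C$,
\begin{equation}\label{rho}
2\iint f\otimes g\,d\rho(u,v)=\a(fu,gv)+\a(gu,fv)-\b(f,gh)-\b(g,fh).
\end{equation}
If $f_n\to f$ in $D(\b)$ and $\sup_n\norm{f_n}_\infty<\infty$, then $f_nu$, $f_nv$
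and $f_nh$ converge weakly in the respective form domains. So the right side of
\eqref{rho} is continuous along such sequences, and likewise in $g$.

For a compact polar set $N$ there are $f_n\in\C$ with $0\leq f_n\leq1$, $f_n=1$ on
$N$ and $\norm{f_n}_\b\to0$, see \cite[Lemma 2.2.7]{FOT}. Hence
$\rho(u)(N\times X)=0$. By inner regularity, the marginals of $\rho(u)$ are
admissible. Approximating first $f$ and then $g$, we see that \eqref{rho} holds
for all real $f,g\in\B$. In particular,
\begin{equation}\label{convergence}
\iint\phi\,d\rho_t(u,v)\to\iint\phi\,d\rho(u,v)\qquad\text{for all }\phi\in\B\otimes\B .
\end{equation}
Let $\lambda(u,v)$ be the restriction of $\rho(u,v)$ to the diagonal, viewed as a
measure on $X$.

All of this applies to $\b$ in place of $\a$, with $\Phi_t=1$, and gives measures
$\rho^\b(f,g)$ for $f,g\in\B$. Inserting \eqref{BD} into \eqref{rho} and using the
product rule, we find that $\rho^\b(f,g)$ equals
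$\frac12\overline{(f(x)-f(y))}(g(x)-g(y))J$ off the diagonal and $\Gamma(f,g)$ on
the diagonal.

\emph{Step 2: The jump part.} From now on let $u,v\in\D_\theta$. Consider
\[
\omega_t=t^{-1}(u(x)|\Phi_t(x,y)v(y))\,\sigma_t,\qquad
\tilde\omega_t=t^{-1}\abs{u(x)}\abs{v(y)}\,\sigma_t\geq\abs{\omega_t}.
\]
For real $f,g\in\C$ with disjoint supports,
\begin{gather*}
\iint f\otimes g\,d\omega_t\to-\a(fu,gv),\\
\iint f\otimes g\,d\tilde\omega_t\to-\b(f\abs u,g\abs v)=\iint f(x)g(y)\abs{u(x)}\abs{v(y)}\,dJ .
\end{gather*}
By a partition of unity and uniform approximation, both families converge
vaguely on the complement of the diagonal. So the limit of $\omega_t$ has the form
$\Psi(u,v)J$ with $\abs{\Psi(u,v)}\leq\abs{u(x)}\abs{v(y)}$. Lemma \ref{kernel}
provides contractions $\Phi(x,y)$, which inherit the symmetry of $\Phi_t$, with
\[
\a(fu,gv)=-\iint f(x)g(y)\,(u(x)|\Phi(x,y)v(y))\,dJ
\]
for $f,g$ as above. Inserting this into \eqref{rho} shows that
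$\rho(u,v)=\frac12q_\Phi(u,v)J$ off the diagonal.

\emph{Step 3: The total mass.} Let $v=u$. As $u$ vanishes q.e.\ on
$\{\theta_1\leq\epsilon\}$ for some $\epsilon>0$, there are $\phi_n\in\B$ with
$0\leq\phi_n\uparrow1$ and $\phi_n=1$ q.e.\ on $\{h\neq0\}$. By locality,
$\Gamma(\phi_n,h)=0$. Hence \eqref{rho} and \eqref{BD} give
\[
\iint\phi_n\otimes\phi_n\,d\rho(u)=\a(u)-\b(\phi_n,h)
=\a(u)-\iint h(x)(1-\phi_n(y))\,dJ-\int h\,d\kappa .
\]
Let $n\to\infty$. By dominated convergence and Step 2,
\begin{equation}\label{total}
\a(u)=\lambda(u,u)(X)+\frac12\iint q_\Phi(u)\,dJ+\int\abs u^2\,d\kappa .
\end{equation}

\emph{Step 4: Product rules.} Let $f,g\in\B$ be real and write $q=q_{\Phi_t}$. From
\eqref{dilation} and $(fu)'-(fu)''-f(x)(u'-u'')=(f(x)-f(y))u''$ we get
\begin{multline*}
q(fu,gv)-g(x)q(fu,v)-f(x)q(u,gv)+f(x)g(x)q(u,v)\\
=(f(x)-f(y))(g(x)-g(y))h(y).
\end{multline*}
Using also $h(x)-h(y)=(u''|v'-v'')+(u'-u''|v'')+q(u,v)$, we get
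\[
q(fu,v)+q(u,fv)-(f(x)+f(y))q(u,v)=(f(x)-f(y))(h(x)-h(y)).
\]
Multiply both identities by $\sigma_t/2t$, integrate against functions in
$\B\otimes\B$ and apply \eqref{convergence}, for $\a$ on the left and for $\b$ on
the right. This yields identities between finite measures on $X\times X$. Their
restrictions to the diagonal are
\begin{align}
\lambda(fu,gv)-g\lambda(fu,v)-f\lambda(u,gv)+fg\lambda(u,v)&=h\,\Gamma(f,g),\label{L1}\\
\lambda(fu,v)+\lambda(u,fv)-2f\lambda(u,v)&=\Gamma(f,h).\label{L2}
\end{align}

\emph{Step 5: Separating connection and potential.} On the algebraic tensor product
of the bounded Borel functions with $\D_\theta$ put
\[
\langle\phi\otimes u,\psi\otimes v\rangle=\int\bar\phi\psi\,d\lambda(u,v).
\]
This is positive semidefinite, as one sees by approximation with simple
functions. Let $\mathcal L$ be the separated completion. Bounded Borel functions
act on $\mathcal L$ by multiplication in the first factor. For
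$\xi,\eta\in\mathcal L$ let $[\xi,\eta]$ be the measure
$E\mapsto\langle\xi,1_E\eta\rangle$. Put
\[
Du=1\otimes u,\qquad\Lambda(f,u)=D(fu)-fDu\qquad(f\in\B).
\]
Then $[Du,Dv]=\lambda(u,v)$. By \eqref{L1} and sesquilinearity,
$[\Lambda(f,u),\Lambda(g,v)]=h\,\Gamma(f,g)$. Therefore
$\phi\,\partial f\otimes u\mapsto\phi\Lambda(f,u)$ extends to an isometry
$\Omega\to\mathcal L$ that commutes with multiplications. We identify $\Omega$ with
its image. The orthogonal projection $\Pi$ onto $\Omega$ commutes with
multiplications as well. Define $\nabla=\Pi D$ and $K=(1-\Pi)D$. Then
\begin{equation}\label{split}
\nabla(fu)=f\nabla u+\partial f\otimes u,\qquad K(fu)=fKu,\qquad
\lambda(u,u)(X)=\norm{\nabla u}^2+\norm{Ku}^2 .
\end{equation}

Both $Z=\nabla-\partial$ and $Z=K$ are $\B$-linear on $\D_\theta$. Hence
\[
\chi_{b,p}Z(\chi_{b,n}e_b)=\chi_{b,n}Z(\chi_{b,p}e_b),\qquad
Z(fe_b)=fZ(\chi_{b,n}e_b)
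\]
for all $n,p$ in the first identity, and for $f\in\B_b$ and large $n$ in the
second. So we can consistently define the $b$-th column of $iA$ to be
$(\nabla-\partial)(\chi_{b,n}e_b)$ on $\{\theta_b\geq2/n\}$ and zero outside $U_b$.
Then $\nabla u=\partial u+iAu$, and $A_{ab}=0$ outside $U_a\cap U_b$.

Next let $\mu$ be a finite admissible measure with respect to which all
$\lambda(\chi_{b,n}e_b,\chi_{b,n}e_b)$ are absolutely continuous. A weighted sum of
these measures will do. Define $V_{ab}$ to be the density of
$[K(\chi_{a,n}e_a),K(\chi_{b,n}e_b)]$ on $\{\theta_a\wedge\theta_b\geq2/n\}$ and zero
outside $U_a\cap U_b$. Then $V$ is positive semidefinite $\mu$-a.e.\ and
$\norm{Ku}^2=\int(u|Vu)\,d\mu$.

It remains to see that $A$ is Hermitian. For real $f\in\B$, identity \eqref{L2} says
\[
(\partial f\otimes u|\nabla v)+(\nabla u|\partial f\otimes v)=(\partial f|\partial h)\qquad\nu\text{-a.e.}
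\]
By the product rule, the same holds with $\partial$ in place of $\nabla$. Subtract,
and take $u=\chi_{a,n}e_a$ and $v=\chi_{b,n}e_b$. This gives
$(\partial f|A_{ab}-\overline{A_{ba}})=0$ for all real $f\in\B$, so
$A_{ab}=\overline{A_{ba}}$. Now \eqref{total} and \eqref{split} yield \eqref{a0}, and
\eqref{integrability} holds because $\a$ is finite on $\D_\theta$.
\end{proof}

\begin{proposition}[Diamagnetic inequality for magnetic forms]\label{diamagnetic}
Let $\a_0$ be a magnetic form.
\begin{itemize}
\item[(a)] If $\a_0$ is closable, then its closure is dominated by $\b$.
\item[(b)] If the flag has finite rank, then $\a_0$ is closable.
\end{itemize}
The same is true with $U_1=\dots=U_k=X$, $F_x=\IC^k$ and $\B^k$ in place of
$\D_\theta$, for any data {\rm(M1)--(M3)} for which \eqref{a0} is finite on $\B^k$.
\end{proposition}
\begin{proof}
The argument is the same for both test spaces. Let $\nabla=\partial+iA$. Since $A$
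is Hermitian,
\begin{equation}\label{metric}
\partial(v|u)=(\nabla v|u)+(v|\nabla u),
\end{equation}
where only the $\ell^2$-indices are contracted. Thus
$\abs u\,\partial\abs u=\Re(u|\nabla u)$. Together with locality on $\{u=0\}$, this
gives $\abs{\partial\abs u}\leq\abs{\nabla u}$. Consider the defect
$\dd(u)=\a_0(u)-\b(\abs u)$. It equals
\[
\int\big(\abs{\nabla u}^2-\abs{\partial\abs u}^2\big)\,d\nu
+\iint\big(\abs{u(x)}\abs{u(y)}-\Re(u(x)|\Phi u(y))\big)\,dJ+\int(u|Vu)\,d\mu ,
\]
and the three integrands are nonnegative. Let $\phi\in\B+\IC$ with
$0\leq\phi\leq1$. Replacing $u$ by $\phi u$ multiplies them by $\phi^2$,
$\phi(x)\phi(y)$ and $\phi^2$, respectively. For the first one this follows from
the product rule and $\abs u\,\partial\abs u=\Re(u|\nabla u)$. Hence
\begin{equation}\label{defect}
0\leq\dd(\phi u)\leq\dd(u).
\end{equation}

(a) We use the method of invariant convex sets from \cite{Ouh,MVV,LSW}. Let $\a$ be
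the closure of $\a_0$. On the real Hilbert space $\H_\theta\oplus L^2(X,m;\IR)$
consider $\tau=\a\oplus\b$ and the closed convex set
$C=\{(u,f)\mid\abs u\leq f\}$. The projection onto $C$ is
$P_C(u,f)=(g\sgn u,\tilde f)$, where $(g,\tilde f)$ is the pointwise projection of
$(\abs u,f)$ onto $\{(s,t)\in\IR^2\mid\abs s\leq t\}$. We have $0\leq g\leq\abs u$.
The planar projection is $1$-Lipschitz and fixes $0$, so \eqref{bt} gives
$\b(g)+\b(\tilde f)\leq\b(\abs u)+\b(f)$.

Let $u\in\D_\theta$, let $f\in\B$ be real, and put
$\phi_\epsilon=(g-\epsilon)_+/(\abs u\vee\epsilon)\in\B$. Then
$\abs{\phi_\epsilon u}=(g-\epsilon)_+$, and \eqref{defect} gives
$\a(\phi_\epsilon u)\leq\dd(u)+\b(g)$. Letting $\epsilon\to0$ we obtain
\[
\tau(P_C(u,f))\leq\dd(u)+\b(g)+\b(\tilde f)\leq\tau(u,f).
\]
By density and lower semicontinuity, $\tau\circ P_C\leq\tau$ everywhere. For
$\xi\in C$ and $t>0$, the unique minimizer of $t\tau+\norm{\cdot-\xi}^2$ is
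therefore fixed by $P_C$. So the resolvents of $\tau$, and hence its semigroup,
leave $C$ invariant. Applied to $(u,\abs u)$, this is the domination.

(b) Let $(u^n)$ be an $\a_0$-Cauchy sequence of test sections with $u^n\to0$ in
$\H_\theta$. We must show that $\a_0(u^n)\to0$ along a subsequence. Since
$\dd\geq0$,
\[
\b(\abs{u^n})\leq\liminf_l\b(\abs{u^n-u^l})\leq\liminf_l\a_0(u^n-u^l)\to0 .
\]
So we may assume that $u^n\to0$ q.e. As the rank is finite, the last three
integrands in \eqref{a0} depend continuously on the values of $u$. By Fatou's
lemma, applied to $u^n-u^l$ as $l\to\infty$, the last three terms of $\a_0(u^n)$
tend to zero.

It remains to show that the limit $\xi\in\Omega$ of $\nabla u^n$ vanishes. Let
$\phi_n=1/(\abs{u^n}\vee1)$ and $w^n=\phi_nu^n$. Then $\abs{w^n}\leq1$, and
$\a_0(w^n)\leq\a_0(u^n)$ by \eqref{defect}. Moreover $\nabla w^n\to\xi$, because
$\phi_n\to1$ q.e.\ and $\abs{u^n}\abs{\partial\phi_n}\leq\abs{\partial\abs{u^n}}\to0$
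in $L^2(\nu)$. Fix a test section $v$ and put $h_n=(v|w^n)$. By \eqref{metric} and
dominated convergence, $\partial h_n\to(v|\xi)$. By \eqref{BD}, \eqref{inner} and
\eqref{metric}, the sequence $(h_n)$ is bounded in $D(\b)$. It tends to $0$ in
$L^2(X,m)$, so $\partial h_n\to0$ weakly. Thus $(v|\xi)=0$. Since countably many
test sections span every $F_x$, we conclude that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G\D_\theta$ is a core for $\a$. Then $u\mapsto\a(Gu)$ is a closed form
on $\H_\theta$ with core $\D_\theta$ and semigroup $\tilde P_t=G^*P_tG$, and
$P_t=G\tilde P_tG^*$. As $\abs{Gu}=\abs u$ and $\abs{G^*v}\leq\abs v$, one of the two
forms is dominated by $\b$ if and only if the other is. So (i) implies (ii) by
Propositions \ref{global_gauge} and \ref{representation}, and (ii) implies (i) by
Proposition \ref{diamagnetic}(a).

If $\dim H_x\leq k$ a.e., then $\theta_{k+1}=0$ a.e.\ because $G(x)$ is isometric. If
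$\a$ is densely defined, then $G\H_\theta=\H$, so $G(x)$ is onto a.e. The last claim
is Proposition \ref{diamagnetic}(b).
\end{proof}

\begin{remark}
\begin{itemize}
\item The gauge cannot be omitted, since conjugating $Q_t$ by any measurable
unimodular function gives a dominated semigroup. The flag cannot be omitted
either. For $\int\abs{du}^2$ on $\{u\in H^1(\IR;\IC^2)\mid u_2(0)=0\}$ one has
$U_1=\IR$ and $U_2=\IR\setminus\{0\}$.
\item Complex scalars are essential for Proposition \ref{global_gauge}. Antiperiodic
boundary conditions define a dominated form on the circle. Every real function in
its domain has a zero, but they have no common zero.
\item In infinite rank, closability is a genuine condition on the data. For
instance, $\abs{\sum_ju_j}^2$ is a magnetic form over a single point.
\item For graphs and fractional Laplacians $\partial=0$, and one obtains the usual
nonlocal magnetic forms with contractions in place of unitary connection maps.
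Contractions do occur. On a finite graph, $\Phi=0$ gives a multiplication operator.
\item For a bounded Lipschitz domain, the Neumann form is regular on the closure.
The part of $V\mu$ on the boundary is then a Robin condition, and we obtain a
magnetic, vector-valued analogue of \cite{AW,Akh}.
\end{itemize}
\end{remark}

\section{Applications}\label{applications}

We first relate Theorem \ref{main} to the abstract framework of \cite{HSU1,LSW}.
After that we turn to manifolds and to compactness.

\subsection{Ordered Hilbert spaces}

An absolute pairing is a map $S\colon\H\to\K_+$ into a positive cone with two
properties. First, $\abs{\langle u,v\rangle}\leq\langle Su,Sv\rangle$, with equality
for $u=v$. Second, for $u\in\H$ and $g\in\K_+$ there is $v\in\H$ with $Sv=g$ and
$\langle u,v\rangle=\langle Su,Sv\rangle$. The equivalence in
\cite[Theorem 3.5]{LSW} is proved for self-dual isotone projection cones. The next
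result shows that, for separable $\K$ and complex separable $\H$, Theorem \ref{main}
describes all forms to which that equivalence applies.

\begin{proposition}\label{abstract}
Let $\K_+$ be a self-dual isotone projection cone in a separable real Hilbert space
$\K$, and let $S\colon\H\to\K_+$ be an absolute pairing. Let $\b$ be a densely defined,
lower bounded closed form on $\K$ whose semigroup preserves $\K_+$. After a constant
is added to $\b$, there are unitary maps identifying $\K_+$ with some $L^2_+(X,m)$,
$\b$ with a regular Dirichlet form, $\H$ with a direct integral over $(X,m)$, and
$S$ with the pointwise norm.
\end{proposition}
\begin{proof}
By \cite{Pen} and \cite[Theorem 1.15]{LSW} we may assume $\K_+=L^2_+(Y,n)$ with a
finite measure $n$. Add a constant so that $\b\geq\norm\cdot^2$. Then
$h=\int_0^\infty Q_t1\,dt$ is strictly positive and $Q_th\leq h$. So $f\mapsto\b(hf)$
is a Dirichlet form on $L^2(Y,h^2n)$. By Fukushima's regular representation theorem
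(\cite{Fuk}, \cite[Appendix A.4]{FOT}), a unitary order isomorphism turns it into a
regular Dirichlet form on some $L^2(X,m)$.

For a Borel set $E\subset X$ let $\H_E=\{u\in\H\mid Su=0\text{ outside }E\}$. The first
property of $S$ gives $\H_E\perp\H_{X\setminus E}$. For $u\in\H$, the second provides
$u_E$ with $Su_E=1_ESu$ and $\langle u,u_E\rangle=\norm{u_E}^2$. Expanding the square
shows that $\norm{u-u_E-u_{X\setminus E}}^2=0$. Hence $\H_E$ and $\H_{X\setminus E}$ are
complementary closed subspaces, and the projection $\Pi_E$ onto $\H_E$ satisfies
$\norm{\Pi_Eu}^2=\int_E(Su)^2\,dm$. Thus $E\mapsto\Pi_E$ is a projection-valued
measure vanishing on null sets. The spectral theorem gives the direct integral, and
$\abs u=Su$ there.
\end{proof}

\subsection{Magnetic Schr\"odinger operators on manifolds}

Let $M$ be a Riemannian manifold, not necessarily complete, with a smooth positive
measure $m$. Let $\b(f)=\int\abs{df}^2\,dm$ on $H^1_0(M)$. Then $\nu=m$, $\partial=d$,
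$J=0$ and $\kappa=0$. We work on $L^2(M;\IC^k)$. This includes all Hermitian bundles of
rank $k$, since they are measurably trivial.

When the smooth functions form a core, no change of gauge is needed, and we obtain a
converse to the theorem of Simon \cite{Sim1}.

\begin{corollary}\label{smooth_core}
Let $\a$ be a closed form on $L^2(M;\IC^k)$ with core $C_c^\infty(M;\IC^k)$. Then $\a$ is
dominated by $\b$ if and only if
\[
\a(u)=\int\abs{du+iAu}^2\,dm+\int(u|Vu)\,d\mu,\qquad u\in C_c^\infty(M;\IC^k),
\]
for a Hermitian matrix $A$ of one-forms in $L^2_\loc$, an admissible measure $\mu$ and
a positive semidefinite matrix $V\in L^1_\loc(\mu)$.
\end{corollary}
\begin{proof}
Let $\theta_1=\dots=\theta_k$ be a strictly positive function in $\B\cap C_0(M)$, and
$\theta_{k+1}=0$. Then $\D_\theta$ consists of the compactly supported elements of
$\B^k$. If $\a$ is dominated, then $\D_\theta\subset D(\a)$ by Lemma \ref{calculus}(c),
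and Proposition \ref{representation} applies.

Conversely, each $u\in\D_\theta$ is the limit, in $H^1_0$ and q.e., of uniformly bounded
smooth functions with supports in a fixed compact set. So $\a$ is the closure of the
magnetic form with data $A$ and $V\mu$, and Proposition \ref{diamagnetic} applies.
\end{proof}

We call $(A,W)$ a \emph{smooth pair} if $A$ is a Hermitian matrix of one-forms and $W$
is a positive semidefinite matrix function, both smooth and compactly supported. The
corresponding operator $(d+iA)^*(d+iA)+W$ is defined by its form on $H^1_0(M;\IC^k)$.

\begin{theorem}[Closure of the magnetic Laplacians]\label{closure}
For a closed form $\a$ on $L^2(M;\IC^k)$ with semigroup $(P_t)$ the following are
equivalent:
\begin{itemize}
\item[(i)] $\abs{P_tu}\leq e^{t\Delta}\abs u$ for all $u$ and all $t>0$.
\item[(ii)] There are smooth pairs $(A_l,W_l)$ such that the semigroups of
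$(d+iA_l)^*(d+iA_l)+W_l$ converge strongly to $P_t$ for every $t>0$.
\end{itemize}
If $\dim M\geq2$, one can take $W_l=0$ in {\rm(ii)}.
\end{theorem}

\begin{remark}
That Dirichlet conditions and measures arise as limits of potentials is classical, see
\cite{DM} and, for matrix-valued measures, \cite{DT}. The effect of an oscillating
vector potential, used in Step 5 below, is familiar from homogenization. The new
assertion is that the diamagnetic inequality alone forces a semigroup to be such a
limit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{closure}]
By Corollary \ref{smooth_core}, smooth pairs give dominated forms. Domination passes to
strong limits, so (ii) implies (i).

Let $\mathcal W$ be the cone of finite sums $\sum_jS_j^2$, where each $S_j$ is a smooth
Hermitian matrix function with compact support in a chart. Let $\mathcal R$ be the strong
closure of the set of resolvents of smooth pairs with $W\in\mathcal W$. The strong
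topology is metrizable on the unit ball, and $P_t=\phi_t(R_\a)$ for the continuous
function $\phi_t(s)=e^{t-t/s}$ on $[0,1]$. So for the converse it suffices to show that
$R_\a\in\mathcal R$ whenever $\a$ is dominated.

Call $(A,W)$ a \emph{regular pair} if $A$ is Hermitian and in $L^2$, and $W$ is a positive
semidefinite matrix of Radon measures whose trace has finite energy, that is, lies in
$H^{-1}=H^1_0(M)^*$. Such measures are admissible and act on $H^1_0$ by integration
\cite[Section 2.2]{FOT}. By Proposition \ref{diamagnetic}, the form
\[
\int\abs{du+iAu}^2\,dm+\sum_{a,b}\int\bar u_au_b\,dW_{ab},\qquad u\in\B^k,
\]
is closable, and its closure $\a_{A,W}$ is dominated. For smooth pairs this is the form
considered above.

\emph{Step 1: A convergence criterion.} Let $\a_l=\a_{A_l,W_l}$ for regular pairs with
$\sup_l\norm{A_l}_2<\infty$. Let $f\in L^2\cap L^\infty$, $c=\norm f_\infty$ and
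$u_l=R_{\a_l}f$. Then $\abs{u_l}\leq R_\b\abs f\leq c$ and $\a_l(u_l)\leq\norm f^2$.
Approximate $u_l$ in form norm by $w^n\in\B^k$. By Lemma \ref{calculus}(b),
\[
\norm{d(\pi_cw^n)}_2\leq\a_l(w^n)^{1/2}+c\norm{A_l}_2 ,
\]
and $\pi_cw^n\to u_l$ in $L^2$. Hence $u_l\in\B^k$, and $(u_l)$ is bounded in $H^1_0$.

By Rellich's theorem and the majorant $R_\b\abs f$, every subsequence has a further
subsequence that converges to some $u\in\B^k$, strongly in $L^2$ and weakly in $H^1_0$.
Along it, $\bar v_au_{l,b}\to\bar v_au_b$ for $v\in\B^k$ and
$\abs{u_{l,b}}^2\to\abs{u_b}^2$, both weakly in $H^1_0$. Now let $\mathfrak c$ be a closed
form. Suppose that each such limit $u$ lies in $D(\mathfrak c)$ and satisfies
\begin{equation}\label{criterion}
\a_l(v,u_l)\to\mathfrak c(v,u)
\end{equation}
for all $v$ in a core of $\mathfrak c$ contained in $\B^k$. Then
$\mathfrak c(v,u)+\langle v,u\rangle=\langle v,f\rangle$, so $u=R_{\mathfrak c}f$. If this
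holds for all $f\in L^2\cap L^\infty$, then $R_{\a_l}\to R_{\mathfrak c}$ strongly.

\emph{Step 2: The resolvents of regular pairs belong to $\mathcal R$.} Let $(A,W)$ be
regular. Suppose that a Hermitian matrix $F$ with entries in $H^1_0$ satisfies
$\int\tr(F\tilde W)\,dm\geq0$ for all $\tilde W\in\mathcal W$. Then $F\geq0$ a.e., hence
q.e., and so $\int\tr(F\,dW)\geq0$. By the Hahn--Banach theorem there are
$W_l\in\mathcal W$ with $W_lm\to W$ in $H^{-1}$. Choose smooth, compactly supported
Hermitian $A_l\to A$ in $L^2$. For $v\in\B^k$ we have $dv+iA_lv\to dv+iAv$ strongly and
$du_l+iA_lu_l\to du+iAu$ weakly in $L^2$. The potential terms converge as well. So
\eqref{criterion} holds with $\mathfrak c=\a_{A,W}$.

\emph{Step 3: The resolvents of magnetic forms belong to $\mathcal R$.} Let $\a$ be the
closure of a magnetic form of rank at most $k$, viewed on $L^2(M;\IC^k)$. Put
$U_j^n=\{\theta_j>1/n\}$ and
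\[
\D^n=\{u\in\B^k\mid u_j=0\text{ q.e.\ outside }U_j^n\text{ for all }j\}.
\]
Let $\a^n$ be the closure of the restriction of $\a$ to $\D^n$. Then $R_{\a^n}f$ is the
orthogonal projection of $R_\a f$ onto $D(\a^n)$ in $D(\a)$. Since the spaces $\D^n$
increase to $\D_\theta$, we have $R_{\a^n}\to R_\a$ strongly. So we may fix $n$. On $\D^n$
the data can be replaced by
\[
A^n_{ab}=1_{U_a^n\cup U_b^n}A_{ab},\qquad W^n_{ab}=1_{U_a^n\cap U_b^n}V_{ab}\,\mu .
\]
By \eqref{integrability}, $A^n\in L^2$ and $W^n$ is finite. By \cite[Theorem 2.2.4]{FOT}
there are increasing closed sets $E_l$ such that $1_{E_l}\tr W^n$ has finite energy and
$\tr W^n(M\setminus E_l)\to0$.

The Dirichlet conditions will be enforced by penalization. Let $I_j$ be the closed space
of real functions in $H^1_0$ vanishing q.e.\ outside $U_j^n$, and let $\Pi_j$ be the
orthogonal projection onto $I_j^\perp$. Then $\Pi_jg$ is the element of least norm in
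$g+I_j$. If $g\geq0$, then $\abs{\Pi_jg}\in g+I_j$, so $\Pi_jg\geq0$. Fix a strictly positive
$\psi\in L^2$. The positive functional $g\mapsto\int\psi\,\Pi_jg\,dm$ is given by a measure
$\mu_j$ of finite energy \cite[Section 2.2]{FOT}. By construction, $\int\abs g\,d\mu_j=0$
if and only if $\abs g\in I_j$.

Apply Step 1 to the regular pairs
$\big(A^n,\,1_{E_l}W^n+l\diag(\mu_1,\dots,\mu_k)\big)$. Since
$l\int\abs{u_{l,j}}^2\,d\mu_j\leq\norm f^2$, we get $\int\abs{u_j}^2\,d\mu_j=0$. Thus
$u\in\D^n$. For $v\in\D^n$ the penalty term in $\a_l(v,u_l)$ vanishes. The integrals of
$\bar v_au_{l,b}$ against $1_{E_p}W^n_{ab}$ converge for each fixed $p$. The remainder is
at most $c\norm v_\infty\tr W^n(M\setminus E_p)$ for $l\geq p$. So \eqref{criterion} holds
with $\mathfrak c=\a^n$, and $R_{\a^n}\in\mathcal R$ by Step 2.

\emph{Step 4: Gauges.} By Theorem \ref{main} and Step 3, the resolvent of any dominated
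form is $GRG^*$ with $R\in\mathcal R$. Here we have extended the gauge to a measurable map
$G\colon M\to U(k)$. Write $G=e^{iY}$ with $Y$ bounded, measurable and Hermitian. Choose
smooth, compactly supported Hermitian $Y_l\to Y$ a.e., and put $G_l=e^{iY_l}$. Conjugation
by $G_l$ preserves the class of smooth pairs with $W\in\mathcal W$, and hence $\mathcal R$.
Since $G_lRG_l^*\to GRG^*$ strongly, (ii) follows.

\emph{Step 5: Removing the potential.} Let $\dim M\geq2$. Let $(A,W)$ be a smooth pair with
operator $H$, and let $S$ be smooth and Hermitian with compact support in a chart
$(x^1,x^2,\dots)$. On the chart choose a smooth real one-form $\xi$ with $\abs\xi=1$ and
$\xi\perp dx^1$. Put
\[
A_l=A+\sqrt2\sin(lx^1)\,\xi S ,
\]
and let $H_l$ be the operator of $(A_l,W)$. Since $\xi\perp dx^1$, no derivative falls on the
sine when $H_l$ is expanded. So for $v\in C_c^\infty(M;\IC^k)$,
\[
H_lv=Hv+2\sin^2(lx^1)S^2v+\sin(lx^1)\tilde v ,
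\]
where $\tilde v$ is smooth, supported in the support of $S$, and independent of $l$. By the
Riemann--Lebesgue lemma, $H_lv\to(H+S^2)v$ weakly in $L^2$. As
$\a_l(v,u_l)=\langle H_lv,u_l\rangle$, we obtain \eqref{criterion} with
$\mathfrak c=\a_{A,W+S^2}$. Removing one square at a time, we see that $\mathcal R$ is the
strong closure of the resolvents of the smooth pairs with $W=0$.
\end{proof}

\subsection{Compactness modulo gauge transformations}

We return to a general regular Dirichlet form $\b$. Kasue \cite{Kas} proved precompactness
theorems for connection Laplacians in which the limits are abstract closed forms. Over a
fixed base, Theorem \ref{main} identifies such limits. No bound on the curvature of the
connections is required.

\begin{corollary}\label{compactness}
Assume that $Q_1$ is a Hilbert--Schmidt operator, as it is on a compact manifold. Let
$(\a_l)$ be a sequence of forms on $L^2(X,m;\IC^k)$ dominated by $\b$. Then, along a
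subsequence, there are measurable maps $G_l\colon X\to U(k)$ such that $G_lR_{\a_l}G_l^*$
converges in operator norm. The limit is $R_\a$ for a form $\a$ as in Theorem
{\rm\ref{main}(ii)}.
\end{corollary}
\begin{proof}
By Lemma \ref{calculus}, every dominated form satisfies
$\norm{P_1}_{\rm HS}^2\leq k\norm{Q_1}_{\rm HS}^2$. Let $E_1^l\leq E_2^l\leq\dots$ be the
eigenvalues of $\a_l$, with orthonormal eigenvectors $u_n^l$. If there are only finitely
many, continue with $E_n^l=\infty$ and $u_n^l=0$. Then
$ne^{-2E_n^l}\leq k\norm{Q_1}_{\rm HS}^2$, so $E_n^l\to\infty$ as $n\to\infty$, uniformly in
$l$. We may assume that $E_n^l\to E_n\in[0,\infty]$ as $l\to\infty$. Put
$I=\{n\mid E_n<\infty\}$.

For $n,p\in I$ and $z\in\{0,\pm1,\pm i\}$, the functions $\abs{u_n^l+zu_p^l}$ are bounded in
$D(\b)$ by Lemma \ref{calculus}(a). As $D(\b)$ embeds compactly in $L^2$, we may assume that
they converge in $L^2$ and a.e. By polarization, the Gram matrices
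$((u_n^l|u_p^l))_{n,p\in I}$ converge entrywise a.e. The limit is positive semidefinite of
rank at most $k$, so it is the Gram matrix of measurable maps $u_n\colon X\to\IC^k$.

Two families in $\IC^k$ with the same Gram matrix differ by a unitary map. Passing to
convergent subsequences of $(u_n^l(x))_l$ at a fixed point $x$, we infer that
\[
\inf_{U\in U(k)}\sum_{n\in I}2^{-n}\big(\abs{Uu_n^l(x)-u_n(x)}\wedge1\big)\to0\qquad\text{for a.e.\ }x .
\]
Let $G_l(x)$ be the first element of a fixed dense sequence in $U(k)$ that comes within
$1/l$ of the infimum. Then $G_lu_n^l\to u_n$ a.e. The convergence also holds in $L^2$,
because the moduli converge in $L^2$. Hence
\[
G_lR_{\a_l}G_l^*\to\sum_{n\in I}(1+E_n)^{-1}\langle u_n,\cdot\rangle u_n
\]
in norm. The limit is the resolvent of a closed form. This form is dominated by $\b$, and
Theorem \ref{main} applies.
\end{proof}

\end{document}
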